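\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NF}{NF}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title[Full rank differences for all moduli]{Inequalities for full rank differences of $k$-marked Durfee symbols for all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Kane proved that the full rank counts of $2$-marked Durfee symbols modulo $t$ eventually decrease with the residue when $t>7$ is prime to $6$. For every $k\ge2$ we determine all moduli for which this holds for $k$-marked symbols, and we list the inequalities which degenerate to identities. We also show that the size from which the inequalities hold is independent of the modulus, apart from two explicit exceptions for $k=2$. For $k\ge 3$ and the excluded composite moduli we locate a sharp transition at $t\asymp\sqrt n/\log n$.
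\end{abstract}
\maketitle

\section{Introduction}

Let $p(n)$ count the partitions of $n$. Ramanujan's congruences
$$p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv 0\pmod 7$$
led Dyson \cite{Dy} to the \emph{rank}, the difference between the largest part and the number of parts. Write $N(m,n)$ for the number of partitions of $n$ with rank $m$, and $N(r,t;n)$ for the number with rank congruent to $r$ modulo $t$. Atkin and Swinnerton-Dyer \cite{ASD} confirmed that the rank is equidistributed modulo $5$ and $7$ on the two progressions above. Larger moduli behave differently. Bringmann and Kane \cite{BK1} showed that for odd $t\ge11$ and large $n$, the numbers $N(r,t;n)$ decrease strictly in the range $0\le r<t/2$.

Andrews \cite{An} extended partitions and their ranks to \emph{$k$-marked Durfee symbols} and their \emph{full ranks}. Let $\NF_k(m,n)$ and $\NF_k(r,t;n)$ be the corresponding counts, so that $\NF_1=N$. They are even in $m$ and $r$. We study the chain of inequalities
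\begin{equation}\label{chain}
\NF_k(0,t;n)\ge \NF_k(1,t;n)\ge\dots\ge \NF_k(\lfloor t/2\rfloor,t;n),
\end{equation}
that is, the signs of
$$\Delta_k(r,t;n):=\NF_k(r,t;n)-\NF_k(r+1,t;n)\qquad(0\le r\le t/2-1).$$
Residues $r$ are always taken in this range. In this notation, the main results of \cite{BK2} read as follows.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{BK2}}]\label{thm:BK}
If $t>7$, $(t,6)=1$ and $r\ne1$, then $\Delta_2(r,t;n)>0$ for all $n$ beyond a bound depending on $t$. If $t\ge5$ is odd, then $\Delta_2(1,t;n)=0$ for all $n$.
\end{theorem}

The same paper treats $t=2,4,5,7$ and proves $\Delta_2(1,t;n)=-\frac12N(t/2,t;n)$ for even $t$. For $k\ge3$, the earlier work known to us concerns identities, congruences and automorphic properties \cite{An,BGM,Ji,Ke}. In particular, Keith \cite{Ke} showed that the nonzero classes are equally large when $t=2k+1$ is prime.

We decide whether \eqref{chain} eventually holds for every pair $(k,t)$. Let $k'$ be the least non-negative residue of $k$ modulo $t$. Call $t\ge2$ \emph{$k$-admissible} if either
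\begin{itemize}
\item $t\ne9$ is composite and all its prime factors exceed $k$, or
\item $t$ is a prime with $t\ge11$ or $t\le k$, and moreover $k'<t/2$ or $k'=t-1$.
\end{itemize}
Let $I(k,t)$ be the set of $r$ such that $\Delta_k(r,t;n)=0$ for every $n\ge1$.

\begin{theorem}\label{thm:main}
Let $k\ge2$.
\begin{enumerate}
\item The chain \eqref{chain} holds for all sufficiently large $n$ if and only if $t$ is $k$-admissible.
\item There is a constant $n_0(k)$ with the following property. For $n\ge n_0(k)$, every $k$-admissible $t$ and every $r$, we have $\Delta_k(r,t;n)\ge0$, the only exceptions being
$$\Delta_2(2n-6,4n-9;n)=\Delta_2(2n-9,4n-15;n)=-1.$$
If in addition $r\notin I(k,t)$ and $r\le k(n-k)-18$, then $\Delta_k(r,t;n)>0$.
\end{enumerate}
\end{theorem}

To describe $I(k,t)$, let $E_g$ consist of $g^2-3$, $g^2-2$ and all integers greater than $g^2$, together with $1,2$ if $g=3$, with $1,2,6$ if $g=4$, and with $2$ if $g\in\{5,6\}$.

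\begin{theorem}\label{thm:id}
Let $k\ge2$ and let $t$ be $k$-admissible.
\begin{enumerate}
\item If $t$ is composite, then $I(k,t)$ is $\{1\}$ for $k=2$ and is empty for $k\ge3$.
\item If $t$ is prime and $k'\in\{0,t-1\}$, then $I(k,t)$ consists of all $r\ge1$.
\item Let $t=2k'+2g+1$ be prime with $k'\ge1$, $g\ge0$. Then $I(k,t)$ is empty for $k'=1$ and is $\{1\}$ for $k'=2$. For $k'\ge3$, we have $r\in I(k,t)$ if and only if both $2r$ and $t-2-2r$ lie in $E_g$, or $(k',t,r)=(6,23,1)$.
\end{enumerate}
\end{theorem}

A small prime factor of $t$ ceases to be an obstruction once $t$ is large enough in terms of $n$.

\begin{theorem}\label{thm:trans}
Let $k\ge3$ and $\varepsilon>0$. For composite $t$ with least prime factor $d\le k$, put
$$t^*:=\frac{2\pi\sqrt{6n}}{(k-1-\lfloor k/d\rfloor)\log n}.$$
Let $n\ge n_0(k,\varepsilon)$. If $t\le t^*$, then \eqref{chain} fails. If $t\ge(1+\varepsilon)t^*$, then $\Delta_k(r,t;n)>0$ for all $r\le k(n-k)-C_k$, where $C_k$ depends only on $k$.
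\end{theorem}

For prime moduli we also obtain a bound which is independent of $k$.

\begin{corollary}\label{cor:abs}
There is an absolute constant $n_0$ such that \eqref{chain} holds for all $n\ge n_0$, all $k\ge1$ and all primes $t$ with $\max(7,2k)<t\le n$. In this range $\Delta_k(r,t;n)=0$ only for $r\in I(k,t)$.
\end{corollary}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item For $k=2$, Theorems \ref{thm:main} and \ref{thm:id} extend Theorem \ref{thm:BK} to all odd $t\ge11$, with one bound for $n$ serving all these moduli. We do not make the constants $n_0$ explicit.
\item The largest full rank in size $n$ is $k(n-k)$, so strictness requires a bound on $r$. The number $18$ is optimal for $k=2$: the proof gives $\Delta_2(2n-21,4n-39;n)=0$.
\item Keith's identities for prime moduli are the case $k=k'$, $g=0$. Among the others are $\NF_3(4,11;n)=\NF_3(5,11;n)$ and $\NF_6(1,23;n)=\NF_6(2,23;n)$.
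\end{enumerate}
\end{remarks}

Section \ref{sec:durfee} recalls the generating functions. In Section \ref{sec:relate} we express full rank differences for prime moduli as non-negative combinations of simpler differences, an idea used for $k=2$ in \cite{BK2}. Section \ref{sec:id} finds the combinations which vanish. The asymptotic formula of Section \ref{sec:asy} is applied to fixed moduli in Section \ref{sec:fixed} and to growing moduli in Section \ref{sec:unif}. Ten small pairs $(k,t)$ are left to Section \ref{sec:small}.

Implied constants may depend on $k$. We write $A\asymp B$ if $A/B$ lies between two \emph{positive} constants.

\section{Marked Durfee symbols}\label{sec:durfee}

A Durfee symbol of size $n$ consists of an integer $D$ and two rows, each a partition with parts at most $D$, whose entries add up to $n-D^2$. In a $k$-marked symbol the entries carry subscripts from $\{1,\dots,k\}$, weakly decreasing along each row. Every subscript $i<k$ must occur in the top row, say with largest entry $M_i$. The bottom entries with subscript $i$ must lie in $[M_{i-1},M_i]$, where $M_0=1$ and $M_k=D$. Let $\rho_i$ be the number of top entries with subscript $i$ minus the number of such bottom entries, reduced by $1$ if $i<k$. The full rank is $\sum_i i\rho_i$.

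We use the notation $(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$, $(q)_\infty=(q;q)_\infty$, $u_j=x^j+x^{-j}$ and $u=u_1$. Define
$$R_n(u):=\sum_m N(m,n)x^m,\qquad F_{k,n}(x):=\sum_m\NF_k(m,n)x^m .$$
The following formulas are classical \cite{ASD,Ga}; in the second, $m\ge0$.
\begin{align}
R(x;q):=\sum_{n\ge0}R_n(u)q^n&=\frac1{(q)_\infty}\sum_{j\in\Z}(-1)^jq^{j(3j-1)/2}\frac{2-u}{q^j+q^{-j}-u},\label{Rgf}\\
\sum_{n\ge1}N(m,n)q^n&=\frac1{(q)_\infty}\sum_{i\ge1}(-1)^{i-1}q^{i(3i-1)/2+im}(1-q^i).\label{Ngf}
\end{align}
Theorems 7 and 10 of \cite{An} say that $F_{k,n}$ is a divided difference of the polynomial $R_n$:
\begin{equation}\label{dd}
F_{k,n}(x)=R_n[u_1,\dots,u_k]=\sum_{i=1}^k\frac{R_n(u_i)}{\prod_{j\ne i}(u_i-u_j)}.
\end{equation}
Recall that $P[u_1,\dots,u_k]$ is the sum of the residues of $P(v)/\prod_j(v-u_j)$ at the nodes $u_j$, also when nodes coincide. For real nodes, the mean value theorem shows that it is a value of $P^{(k-1)}/(k-1)!$ on their convex hull.

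\section{Relating full rank differences to rank differences}\label{sec:relate}

For a real symmetric Laurent polynomial $P=\sum a_mx^m$, put $\delta(P;r):=a_r-a_{r+1}$ and $\delta_t(P;r):=\sum_{m\equiv r\ (t)}\delta(P;m)$. Thus $\Delta_k(r,t;n)=\delta_t(F_{k,n};r)$, and we set $\Delta_k(r;n):=\delta(F_{k,n};r)$. Let
$$\zeta:=e^{2\pi i/t},\qquad c_b:=2\cos\frac{2\pi b}t,\qquad \varphi:=\frac{(2r+1)\pi}t\in(0,\pi),\qquad D_r:=x^{-r}+\dots+x^r.$$
Then $P=\sum_{r\ge0}\delta(P;r)D_r$. Symmetry and finite Fourier inversion give
\begin{align}
\delta_t(P;r)&=\sum_{\ell\ge0}\big(\delta(P;r+\ell t)-\delta(P;t-1-r+\ell t)\big),\label{wrap}\\
\delta_t(P;r)&=\frac2t\sum_{a=1}^{t-1}P(\zeta^a)\sin\frac{\pi a}t\,\sin a\varphi,\label{fourier}\\
P(\zeta^a)&=\sum_{0\le r\le t/2-1}\delta_t(P;r)D_r(\zeta^a)\qquad(t\nmid a).\label{expand}
\end{align}
Write $P\succeq P'$ if $\delta_t(P-P';r)\ge0$ for all $r$. Then \eqref{chain} says that $F_{k,n}\succeq0$.

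\begin{lemma}\label{lem:perron}
If $P\succeq0$, then $|P(\zeta^a)|\le tP(\zeta)$ for $t\nmid a$, and $|P(\zeta^a)|\le P(\zeta)$ for $(a,t)=1$.
\end{lemma}
\begin{proof}
By \eqref{expand} we may take $P=D_r$. We have $D_r(\zeta)=\sin\varphi/\sin(\pi/t)\ge1$ and $|D_r(\zeta^a)|\le t$. Also, a sum of $2r+1$ distinct $t$-th roots of unity has largest modulus when they are consecutive.
\end{proof}

Put $[j]:=x^{j/2}-x^{-j/2}$. Let $S_{a,b}=S_{b,a}:=\prod_{j=1}^b[a+j]/[j]$ be the centered Gaussian polynomial, with $S_{a,b}=0$ for $a<0$. View $D_M$ as a polynomial in $u$ and let $H_{k,M}:=D_M[u_1,\dots,u_k]$. Taking divided differences in $\sum_M D_My^M=(1+y)/(1-uy+y^2)$ gives
$$\sum_{M\ge0}H_{k,M}\,y^M=y^{k-1}(1-y^2)\prod_{j=-k}^k(1-x^jy)^{-1}.$$
By the $q$-binomial theorem we obtain, with $m=M-k+1$,
\begin{equation}\label{H}
H_{k,M}=S_{m,2k}-S_{m-2,2k}=\frac{[2M+1]\prod_{j=2-k}^{k-1}[M+j]}{[1][2]\cdots[2k-1]}.
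\end{equation}
The second equality uses $[m+2k][m+2k-1]-[m][m-1]=[2k][2M+1]$. By \eqref{dd},
\begin{equation}\label{FH}
F_{k,n}=\sum_{M=0}^{n-1}\Delta_1(M;n)H_{k,M}.
\end{equation}
A related expansion, for the individual ranks $\rho_i$, is due to Ji \cite{Ji}.

The next lemma rests on the known positivity of symmetric powers for $\mathrm{SL}_2$ in positive characteristic, as used for the Verlinde category in \cite{EOV}. We apply it to harmonic polynomials.

\begin{lemma}\label{lem:tilt}
Let $t=2h+1$ be prime, $k\ge1$, $m\ge0$ and $k+m\le h$. Then $S_{m,2k}\succeq S_{m-2,2k}$, and hence $S_{m,2k}\succeq 0$.
\end{lemma}
\begin{proof}
We need the following facts on tilting modules for $\mathrm{SL}_2$ over $\overline{\mathbb F}_t$ (see \cite{Do} or \cite[II.E]{Ja}). Tensor products and direct summands of tilting modules are tilting. The indecomposable tilting module of highest weight $\lambda$ is the simple module $\mathrm{Sym}^\lambda$, with character $[\lambda+1]/[1]$, if $\lambda\le t-1$. Its character is divisible by $[t]/[1]$ if $\lambda\ge t-1$. By \eqref{fourier}, the character of any tilting module with even weights is therefore $\succeq0$.

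Let $V=\mathrm{Sym}^{2k}$. As $m<t$, the module $\mathrm{Sym}^mV$ is a summand of $V^{\otimes m}$, so it is tilting. Its character is $S_{m,2k}$. The module $V$ is orthogonal, and in orthonormal coordinates $Q=\sum y_i^2$ and $L=\sum\partial_i^2$ are invariant. Write a nonzero element of $\mathrm{Sym}^{m-2}V$ as $Q^jG$ with $Q\nmid G$. Then
$$L(Q^{j+1}G)=2(j+1)(2\deg G+2j+2k+1)Q^jG+Q^{j+1}LG\ne0,$$
because the integer factors lie strictly between $0$ and $t$. So multiplication by $Q$ followed by $L$ is an automorphism of $\mathrm{Sym}^{m-2}V$. Hence $\mathrm{Sym}^mV\cong\mathrm{Sym}^{m-2}V\oplus\ker L$, and $\ker L$ is tilting.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $t=2h+1$ be prime, $k=ft+k'$ with $1\le k'\le h$, and $g=h-k'$. Then
$$\Delta_k(r,t;n)=\sum_{M=k'-1}^{h-1}\delta_t(H_{k',M};r)\,\Delta_{ft+1}(M,t;n).$$
The coefficients are non-negative, and their sum is $\nu(r):=\delta_t(S_{g,2k'}+S_{g-1,2k'};r)$.
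\end{proposition}
\begin{proof}
Let $P(v):=R_n[c_1,\dots,c_{ft},v]$ and $x=\zeta^a\ne1$. Any $ft$ consecutive nodes $u_j$ are $c_1,\dots,c_{ft}$ in some order. Thus $F_{k,n}(x)=P[u_1,\dots,u_{k'}]$ and $F_{ft+1,n}(x)=P(u_1)$. By \eqref{expand}, $P$ agrees with $\sum_{M<h}\Delta_{ft+1}(M,t;n)D_M$ at $c_1,\dots,c_h$. The nodes $u_1,\dots,u_{k'}$ are distinct members of this list, so the formula follows from \eqref{fourier}. The remaining claims follow from \eqref{H} and Lemma \ref{lem:tilt}.
\end{proof}

\section{Identities for prime moduli}\label{sec:id}

In this section $t=2h+1$ is prime, $3\le k\le h$ and $g=h-k$. Let $\lambda<\lambda'$ be the numbers $2r$ and $t-2-2r$ in increasing order, so that $\lambda<h\le\lambda'$.

\begin{proposition}\label{prop:nu}
We have $\nu(r)=0$ if and only if $\lambda,\lambda'\in E_g$ or $(k,t,r)=(6,23,1)$.
\end{proposition}
\begin{proof}
Write $S_{a,b}=\sum_{l\ge0}\alpha_{a,b}(l)[l+1]/[1]$. Then $\alpha_{a,b}(l)$ is the coefficient of $x^{(ab-l)/2}$ in
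\begin{equation}\label{alpha}
(1-x)(x^{b+1};x)_a/(x;x)_a .
\end{equation}
It is non-negative, and it vanishes unless $l\le ab$, $l\equiv ab\pmod2$ and $l\ne ab-2$. By Pak and Panova \cite[Theorem 6]{PP}, it is positive for all such $l$ if $a,b\ge8$, if $(a,b)=(7,7)$ or $(7,9)$, or if $a=6$ and $b\ge8$ is even.

Put $\gamma_g:=\alpha_{g,g}+\alpha_{g-1,g+1}$. For $l\ge0$ we have $\gamma_g(l)=0$ exactly when $l\in E_g$. This follows from the result just quoted for $g\ge7$, and by expanding \eqref{alpha} for $g\le6$. We record the values for $l=0,\dots,g^2$ in two cases:
\begin{align*}
\gamma_5&:\ 2,1,0,1,2,2,1,2,3,3,1,2,3,2,1,2,2,2,1,1,1,1,0,0,1,1;\\
\gamma_6&:\ 3,1,0,2,4,3,3,4,6,4,3,5,7,4,4,5,6,4,4,4,5,3,2,3,4,2,2,2,2,1,1,1,1,0,0,1,1.
\end{align*}
At $x=\zeta^a\ne1$ choose $x^{1/2}$ with $x^{t/2}=-1$. Then $[t-j]=[j]=-[t+j]$, so at these points
\begin{equation}\label{dual}
S_{a,b}=S_{a,t-1-a-b}\qquad(a+b<t).
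\end{equation}
For $m\in\{g-1,g\}$, comparison with \eqref{expand} now gives
\begin{equation}\label{fold}
\delta_t(S_{m,2k};r)=\sum_{\ell\ge0}(-1)^\ell\big(\alpha_{m,2g-m}(\lambda+\ell t)+\alpha_{m,2g-m}(\lambda'+\ell t)\big).
\end{equation}
If $g^2<t$, then $\nu(r)=\gamma_g(\lambda)+\gamma_g(\lambda')$ and we are done. Suppose that $g^2\ge t$. Then $g\ge5$, and $\lambda,\lambda'$ do not both lie in $E_g$. We must show that $\nu(r)>0$, with one exception.

\emph{Case 1: $g\le6$.} Either $g=5$ and $t\in\{17,19,23\}$, or $g=6$ and $t\in\{19,23,29,31\}$. Here
$$\nu(r)=\gamma_g(\lambda)+\gamma_g(\lambda')-\gamma_g(\lambda+t)-\gamma_g(\lambda'+t).$$
By the lists above, this vanishes only for $g=5$, $t=23$, $\lambda=2$.

\emph{Case 2: $g\ge7$ and $g^2\le3h$.} Take $m\equiv\lambda\pmod 2$ in \eqref{fold}. By parity, and since $\lambda'+t>3h$, only the term $\alpha_{m,2g-m}(\lambda)>0$ survives. The other value of $m$ contributes non-negatively by Lemma \ref{lem:tilt}.

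\emph{Case 3: $g\ge7$ and $g^2>3h$.} Let $i_0\le j_0$ be the two smallest of the numbers $k,\lfloor g/2\rfloor,\lceil g/2\rceil$, whose sum is $h$. Then $i_0\ge3$, and $j_0\ge4$ because $t\ne21$. By \eqref{dual} we may replace $S_{2\lfloor g/2\rfloor,2k}$ by $S_{2i_0,2j_0}$. As $i_0+2j_0\le h$, Lemma \ref{lem:tilt} allows us to lower either index by $2$. Hence
$$\nu(r)\ge\delta_t(S_{2i,2j};r)\qquad(1\le i\le i_0,\ 1\le j\le j_0).$$
The values $\delta(S_{6,8};r)$ for $r=0,\dots,24$ are
$$4,1,7,5,11,7,13,9,13,10,12,8,11,7,8,5,6,3,4,2,2,1,1,0,1.$$
With \eqref{wrap} they give $\delta_t(S_{6,8};r)>0$ for $h\in\{11,14,15,18,20,21\}$. So let $h\ge23$.

We have $2i_0j_0\ge\min\big(k(g-1),(g^2-1)/2\big)\ge h+2$. Walk from $(i,j)=(3,4)$ to $(i_0,j_0)$, raising $i$ by one if $i<\min(i_0,j)$ and raising $j$ by one otherwise. A step which ends at $(i,j)$ increases $2ij$ by $2i$. Stop at the first point with $T:=2ij\ge h+2$. At the preceding point the value is $T_0=T-2i\le h+1$.

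If $r\le T_0-3$, we use the preceding point. Since $2h-r>T_0$, only the first term of \eqref{wrap} is present, and it is positive by \cite{PP}. If $r\ge T_0-2$, then $s:=T-r$ lies in $[3,2i+2]$. By \eqref{wrap} and \eqref{alpha},
$$\delta_t(S_{2i,2j};r)=\sum_{l=0}^{h-r-1}b(s-2l),\qquad\text{where}\quad \sum_sb(s)x^s=\frac{(x^{2j+1};x)_{2i}}{(x^3;x)_{2i-2}}.$$
For $s\le2i+2$, the number $b(s)$ counts the partitions of $s$ with parts in $[3,2i]$, reduced by one if $s>2j$. The latter forces $i=j\ge4$, and then $3+(s-3)$ and $4+(s-4)$ are two such partitions. Thus all terms are non-negative and the first is positive.
\end{proof}

\section{Asymptotics for the rank polynomial}\label{sec:asy}

Put
$$\beta:=\frac\pi{\sqrt{6n}},\qquad \mu:=2n\beta=\frac{\pi^2}{3\beta},\qquad \phi(s):=\frac{\pi s}{\sinh\pi s},\qquad\psi(v):=\prod_{j\ge1}\Big(1-\frac v{j^2}\Big)^{-1}.$$
Then $p(n)\sim e^\mu/(4\sqrt3\,n)$ and $\psi(-s^2)=\phi(s)$. All derivatives of $\psi$ are positive on $(-\infty,1)$.

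We need a formula connecting Bringmann's asymptotics at fixed roots of unity \cite{Br} with the logistic limit law for the rank \cite{DJR,DM}. The proof is a standard use of the circle method.

\begin{proposition}\label{prop:asy}
Uniformly for $0\le\re\theta\le\pi$ and $|\im\theta|\le\beta/20$,
$$R_n(2\cos\theta)=(1+o(1))\,p(n)\frac{\sin(\theta/2)}{\theta/2}\,\phi(\theta/\beta)+O(e^{0.51\mu}).$$
If $\pi/12\le\re\theta\le11\pi/12$, then $0.51$ may be replaced by $0.34$.
\end{proposition}
\begin{proof}
We start with a summation formula. Fix $\sigma>0$ and $c\in\{1,2\}$, and let $z\to0$ in the sector $\re z\ge|z|/3$. Let $G$ be meromorphic, and bounded on the lines $\pm i\sigma+z\R$ and near infinity between them. Integration along these lines gives
\begin{multline}\label{sum}
\sum_{l\in\Z}(-1)^le^{-3(j_0+cl)^2z/2}G\big((j_0+cl)z\big)\\
=-\sum\operatorname{Res}_v\frac{\pi e^{-3v^2/(2z)}G(v)}{cz\sin(\pi(v/z-j_0)/c)}+O\Big(|z|^{-1/2}e^{(3\sigma^2/2-\pi\sigma/c)\re(1/z)}\Big),
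\end{multline}
where the residues are taken at the poles of $G$ between the lines. Indeed, at $v=\pm i\sigma+zy$ the Gaussian has modulus $\exp(\frac32\sigma^2\re\frac1z-\frac32y^2\re z)$, and the sine has modulus $\gg\exp(\frac{\pi\sigma}c\re\frac1z)$.

Let $\theta_1=\re\theta$ and $q=e^{-z}$. The sum in \eqref{Rgf} is the case $c=1$, $j_0=0$ and
$$G(v)=\frac{(1-\cos\theta)\cosh(v/2)}{\cosh v-\cos\theta}.$$
Also $1/(q)_\infty=\sqrt{z/2\pi}\,e^{\pi^2/(6z)}(1+O(z))$. Taking $\sigma=\pi/3$ and $\sigma=2\pi/9$ respectively, we get
\begin{align}
R(e^{i\theta};e^{-z})&=\sqrt{\frac{2\pi}z}\,\frac{\sin(\theta/2)}{\sinh(\pi\theta/z)}\,e^{(\pi^2+9\theta^2)/(6z)}(1+O(z))+O(1)&&(\theta_1\le\pi/4),\label{near}\\
R(e^{i\theta};e^{-z})&\ll e^{\pi^2\re(1/z)/54}&&(\theta_1>\pi/4).\label{far}
\end{align}

We apply Cauchy's formula on $|q|=e^{-\beta/3}$ with two detours. For $c=1,2$ write $q=(-1)^{c-1}e^{-z}$, and replace the part with $|z|<\beta/c$ by the arc $\Gamma_c$ given by $|z|=\beta/c$, $\re z\ge\beta/3$. On the whole contour the sum in \eqref{Rgf} is $O(n^A)$ for an absolute constant $A$. The modularity of the eta function gives
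$$|(q)_\infty|^{-1}\ll\max\exp\Big(\frac{\pi^2}{6c^2}\re\frac1z\Big),$$
the maximum being over all representations $q=e^{2\pi ib/c-z}$ with $(b,c)=1$. Off the two arcs this is $O(e^{\mu/6})$, and $|q|^{-n}=e^{\mu/6}$. That part therefore contributes $O(n^Ae^{\mu/3})$.

The same bounds show that $\Gamma_2$ contributes $O(n^Ae^{\mu/2})$. If $\pi/12\le\theta_1\le11\pi/12$, split \eqref{Rgf} according to the parity $j_0$ of $j$. Up to sign, each part has the form \eqref{sum} with $c=2$ and $G(v)=e^{v/2}(1-\cos\theta)/((-1)^{j_0}\cosh v-\cos\theta)$. For $\sigma=\pi/13$ no pole is met. The exponent $\mu/2$ then improves to $\frac\mu4(1+(7/13)^2)<\mu/3$.

Let $\rho=1-3\theta_1/\pi$ if $\theta_1\le\pi/4$, and $\rho=1/3$ otherwise. The main term of \eqref{near} is
$$\sqrt{2\pi/z}\;e^{\pi^2\rho^2/(6z)}U(z),\qquad U(z):=\frac{\sin(\theta/2)\,e^{\pi\theta_1/z+3(\theta^2-\theta_1^2)/(2z)}}{\sinh(\pi\theta/z)}.$$
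For $\re z\ge\beta/12$ and $|z|\le2\beta$, the point $\theta/z$ stays away from $i\Z\setminus\{0\}$, and so $|U(z)|\asymp\beta+\theta_1$. Move $\Gamma_1$ radially to $|z|=\rho\beta$. The two radial segments contribute $O(n^Ae^{\mu/3})$. If $\theta_1>\pi/4$, the same bound holds for the new arc by \eqref{far}, and also for the claimed main term.

If $\theta_1\le\pi/4$, then Laplace's method at the saddle point $\rho\beta$ shows that the new arc contributes
$$(1+o(1))\frac{U(\rho\beta)e^{\rho\mu}}{\sqrt{2n}}=(1+o(1))\frac{e^\mu}{\sqrt{2n}}\cdot\frac{2\sin(\theta/2)e^{-\pi\theta/\beta}}{1-e^{-2\pi\theta/(\rho\beta)}}.$$
In the last denominator $\rho$ may be replaced by $1$, as one sees by treating $\theta_1\le\beta^{2/3}$ and $\theta_1>\beta^{2/3}$ separately. This gives the claim.
\end{proof}

\begin{corollary}\label{cor:asy}
Fix $l\ge0$.
\begin{enumerate}
\item For $0\le\theta\le\pi$ we have $R_n^{(l)}(2\cos\theta)\ll p(n)\beta^{-2l}\phi(\theta/\beta)+e^{0.52\mu}$. The last term may be omitted if $\theta\le\pi/7$.
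\item We have $R_n(2+\beta^2v)/p(n)\to\psi(v)$, with all derivatives, locally uniformly on $(-\infty,0]$.
\item Fix $t\ge11$ with $t\ne12$. Then $R_n(c_1)=e^{(1-6/t+o(1))\mu}$, $R_n'(c_1)\asymp\beta^{-1}R_n(c_1)$, and $R_n^{(l)}(c_b)=o(R_n(c_1))$ for $2\le b\le t/2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), (2) and the last claim of (3), apply Cauchy's estimates on discs of radius $\asymp\beta^2$ in the variable $u$. In (3) we use $1-6/13>0.52$, and for $t=11$ the smaller error term. Finally, $R_n(2\cos\theta)/R_n(c_1)=e^{-\pi(\theta-2\pi/t)/\beta}+o(1)$ on the disc $|\theta-2\pi/t|\le\beta/20$. Differentiating at the center gives the claim on $R_n'(c_1)$.
\end{proof}

Let $x\ne1$ be a fixed root of unity of order $d$, and let $f=\lfloor k/d\rfloor$. The node $2$ occurs $f$ times in \eqref{dd}. By (1) and (2) we have $F_{k,n}(x)=o(p(n))$ if $f=0$, while for $f\ge1$
\begin{equation}\label{root}
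F_{k,n}(x)\sim\frac{\psi^{(f-1)}(0)}{(f-1)!}\,p(n)\beta^{2-2f}\prod_{j\le k,\ d\nmid j}(2-u_j)^{-1}.
\end{equation}

\section{Inequalities for a fixed modulus}\label{sec:fixed}

Call $(k,t)$ \emph{small} if it equals $(2,9)$, or if $t\in\{3,5,7\}$ and $2\le k<t$. Together with Proposition \ref{prop:small}, the next result proves Theorem \ref{thm:main} (1) and Theorem \ref{thm:id}.

\begin{proposition}\label{prop:fixed}
Let $k\ge2$ and suppose that $(k,t)$ is not small. If $t$ is not $k$-admissible, then \eqref{chain} fails for all large $n$. If $t$ is $k$-admissible, then $\Delta_k(r,t;n)$ vanishes identically for the $r$ listed in Theorem \ref{thm:id}, and for all other $r$ it is positive for large $n$.
\end{proposition}

\begin{proof}[Proof for prime $t$]
Write $k=ft+k'$ and $h=(t-1)/2$. If $f\ge1$, then by \eqref{root} there are $C_n>0$ such that
\begin{equation}\label{primeasy}
F_{k,n}(\zeta^a)\sim C_n\prod_{j=1}^{k'}(2-c_{ja})^{-1}\qquad(t\nmid a).
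\end{equation}
If $f=0$, then $t\ge11$ and Corollary \ref{cor:asy} (3) applies.

Suppose that $k'\in\{0,t-1\}$. The multiset of nodes does not depend on $a$. So $\Delta_k(r,t;n)=0$ for $r\ge1$, and $\Delta_k(0,t;n)=F_{k,n}(\zeta)$. For $f\ge1$ this is eventually positive by \eqref{primeasy}. For $f=0$ it is asymptotic to $R_n'(c_1)\prod_{b=2}^h(c_1-c_b)^{-2}>0$.

Suppose that $1\le k'\le h$. Then $\Delta_{ft+1}(M,t;n)>0$ for $M<h$ and large $n$. Indeed, for $f=0$ the terms $a\equiv\pm1$ dominate \eqref{fourier}. For $f\ge1$, \eqref{fourier} and \eqref{primeasy} show that it is asymptotic to a positive multiple of $\sum_{a=1}^{t-1}D_M(\zeta^a)=t-2M-1$. By Proposition \ref{prop:transfer}, $\Delta_k(r,t;n)$ vanishes identically if $\nu(r)=0$, and is eventually positive otherwise. The function $\nu$ depends only on $k'$ and $t$. For $k'=1$ we have $\nu=1$. For $k'=2$ its only zero is $r=1$; this follows from Theorem \ref{thm:BK} if $t\ge11$, and from $H_{2,1}=D_0$, $H_{2,2}=D_2$ if $t=5,7$. For $k'\ge3$ we apply Proposition \ref{prop:nu}.

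Finally, suppose that $l:=t-1-k'$ satisfies $1\le l<h$. If $f\ge1$, the product in \eqref{primeasy} equals $t^{-2}\prod_{j\le l}(2-c_{ja})$, which is strictly larger at $a=h$ than at $a=1$. If $f=0$, the node $c_1$ is simple for $a=1$ and double for $(l+1)a\equiv1$. For the latter $a$ we get $F_{k,n}(\zeta)=o(|F_{k,n}(\zeta^a)|)$. In both cases \eqref{chain} fails by Lemma \ref{lem:perron}.
\end{proof}

\begin{proof}[Proof for composite $t$]
If $t$ has a prime factor $d\le k$, then $\lfloor k/d\rfloor>\lfloor k/t\rfloor$. So $F_{k,n}(\zeta)=o(F_{k,n}(\zeta^{t/d}))$ by \eqref{root}, and \eqref{chain} fails by Lemma \ref{lem:perron}.

Otherwise $t\ge\max(15,(k+1)^2)$. For $1\le i\le k$ choose integers with $ia_i=1+b_it$. At $x=\zeta^a\ne1$ no node equals $2$. The node $c_1$ occurs only for $a\equiv\pm a_i$, and then all nodes are distinct. Corollary \ref{cor:asy} (3) and \eqref{fourier} give
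\begin{equation}\label{limit}
\frac{t\,\Delta_k(r,t;n)}{4R_n(c_1)}\to\sum_{i=1}^kw_i\sin\frac{\pi a_i}t\,\sin a_i\varphi,\qquad w_i:=\prod_{j\le k,\ j\ne i}(c_1-c_{ja_i})^{-1}>0.
\end{equation}
With $a_2=(t+1)/2$ we have $\sin a_2\varphi=(-1)^r\cos(\varphi/2)$. For $k=2$ the limit equals
$$\frac{\cos(\varphi/2)}{4\cos(3\pi/2t)}\left(\frac{\sin(\varphi/2)}{\sin(3\pi/2t)}+(-1)^r\right).$$
This is positive for $r\ne1$, and $r=1$ is covered by Theorem \ref{thm:BK}.

Let $k\ge3$, so that $t\ge25$. For $r=0$ all terms in \eqref{limit} are positive. For $r\ge1$,
$$\sin\frac\pi t\sin\varphi\ge\sin\frac\pi t\sin\frac{2\pi}t\ge\frac{19}{t^2},\qquad 2\sin\frac\pi t\sin\frac\varphi2\ge2\sin\frac\pi t\sin\frac{3\pi}{2t}\ge\frac{29}{t^2}.$$
Hence the term $i=1$ outweighs the others provided that
$$\Theta:=\frac{t^2}{29}\frac{w_2}{w_1}+\frac{t^2}{19}\sum_{i=3}^k\frac{w_i}{w_1}<1.$$
Put $q_i:=\lfloor(k+1)/i\rfloor$. We claim that
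\begin{equation}\label{wbound}
\frac{w_i}{w_1}\le i^{-2q_i}\prod_{l=\lfloor k/i\rfloor+1}^{\lfloor k/i\rfloor+q_i(i-1)}\frac{4\pi^2(l^2-1)}{t(t-2k)}.
\end{equation}
The factors of $w_i$ with $i\mid j$ cancel against factors of $w_1$, so
$$\frac{w_i}{w_1}=\prod_{k/i<l\le k}(c_1-c_l)\Big/\prod_{j\le k,\ i\nmid j}(c_1-c_{ja_i}).$$
Here $c_1-c_l\le4\pi^2(l^2-1)/t^2$. Let $\|\cdot\|$ denote the distance to $\Z$. For $i\nmid m$ we have $\|ma_i/t\|\ge(1-|m|/t)\|mb_i/i\|$. In particular $\|ja_i/t\|>k/t$, so each factor of the denominator exceeds each factor of the numerator. By concavity of the sine we also get
$$c_1-c_{ja_i}=4\Big|\sin\frac{\pi(j+i)a_i}t\sin\frac{\pi(j-i)a_i}t\Big|\ge\Big(1-\frac{2k}t\Big)4\sin^2\frac{\pi jb_i}i.$$
The range of $j$ contains $q_i$ complete systems of nonzero residues modulo $i$. Over each of them the product of $4\sin^2(\pi jb_i/i)$ is $i^2$. This proves \eqref{wbound}.

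The product in \eqref{wbound} has $q_i(i-1)\ge\lceil k/2\rceil\ge2$ factors, so the resulting bound for $\Theta$ decreases with $t$. For $(k,t)=(3,25)$, $(4,35)$, $(5,49)$, $(6,49)$ it is less than $0.83$, $0.96$, $0.1$, $0.3$ respectively. For $k\le6$ this leaves only $(4,25)$. There the ratios $w_i/w_1$ for $i=2,3,4$ are less than $0.028$, $0.004$, $0.005$, which gives $\Theta<0.9$.

For $k\ge7$ we have $t\ge121$, $\sum_{i\ge2} i^{-2q_i}<1/4$ and $\epsilon:=4\pi^2k^2/(t(t-2k))\le4\pi^2/t<1$. Thus $\Theta\le t^2\epsilon^{\lceil k/2\rceil}/76$. This is at most $121^2(0.2)^4/76<1$ for $k=7,8$, and at most $(4\pi^2)^5/(76\cdot121^3)<1$ for $k\ge9$.
\end{proof}

\section{Inequalities uniform in the modulus}\label{sec:unif}

Fix $k\ge1$. We treat $r\ll\sqrt n$ by Fourier inversion, and larger $r$ by means of \eqref{FH}. Put
$$\Phi(s):=\psi[-s^2,-4s^2,\dots,-k^2s^2].$$
This function is positive by the mean value theorem, and it decays exponentially. In the next lemma the quotients are extended by continuity.

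\begin{lemma}\label{lem:limit}
For $\tau>0$, $0\le\varphi\le\pi$ and $\xi\ge0$,
$$\sum_{a\ge1}a\Phi(a\tau)\frac{\sin a\varphi}{\sin\varphi}>0\qquad\text{and}\qquad\int_0^\infty s\Phi(s)\frac{\sin s\xi}\xi\,ds>0.$$
\end{lemma}
\begin{proof}
The function $w(y)=\frac14\operatorname{sech}^2(y/2)$ has Fourier transform $\phi$. Let $T=2\pi/\tau$ and
$$W(y):=\sum_{l\in\Z}w(y+lT)=\frac1T\sum_{a\in\Z}\phi(a\tau)e^{ia\tau y}.$$
Then $W'$ is an odd elliptic function with periods $T$ and $2\pi i$, whose only pole is a triple pole at $\pi i$. Its zeros are therefore the other three points of order dividing $2$, and they are simple. So $-W'(y)/\sin\tau y$ has no zero on $[0,T/2]$. It is positive because $\phi(\tau)>0$. This is the first claim for $k=1$.

Let $k\ge2$. Partial integration gives $\phi(s)=-\int_0^{T/2}W'(y)\frac{2\sin sy}s\,dy$ for $s=a\tau$. We take divided differences, using the limit of \eqref{H} for $x=e^{i\epsilon s}$, $M\sim y/\epsilon$, $\epsilon\to0$. The result is
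\begin{equation}\label{mixture}
\Phi(s)=\frac{-1}{(2k-1)!}\int_0^{T/2}W'(y)\widehat K_y(s)\,dy,\qquad \widehat K_y(s):=\frac{2\sin sy}s\Big(\frac{2\sin(sy/2)}s\Big)^{2k-2}.
\end{equation}
Here $K_y$ is a convolution of indicator functions of centered arcs on $\R/T\Z$. Convolution preserves the class of non-negative even functions which are non-increasing on $[0,T/2]$. This is clear for two arcs, and follows in general by superposition. Differentiating the Fourier series of $K_y$, we get
$$J_\varphi(y):=\sum_{a\ge1}a\widehat K_y(a\tau)\frac{\sin a\varphi}{\sin\varphi}\ge0\qquad(0<\varphi<\pi).$$
Now $J_\varphi$ is a finite sum of sine series in $\tau y$, with coefficients $O(1/a)$ uniformly in $\varphi$. So $\varphi\mapsto J_\varphi$ is continuous from $[0,\pi]$ to $L^2(0,T/2)$, and $J_0,J_\pi\ge0$ almost everywhere. Moreover $J_\varphi\ne0$, since its coefficient of $\sin\tau y$ comes only from $a=1$ and is positive. The first claim follows from \eqref{mixture}.

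The second claim is clear for $\xi=0$, and follows from $w'(\xi)<0$ for $k=1$. Otherwise use \eqref{mixture} with $T=\infty$ and $W=w$. The integral becomes a positive multiple of $\int_0^\infty w'(y)K_y'(\xi)\,dy$. This is positive, since $K_y'(\xi)=y^{2k-3}K_1'(\xi/y)$ is continuous, non-positive and not identically zero in $y$.
\end{proof}

Let $\Pi=\Pi(r)$ be the contribution to \eqref{fourier}, for $P=F_{k,n}$, of those $a$ for which $\zeta^a$ has order at most $k$. Thus $\Pi=0$ if $(t,k!)=1$. Put
$$\tau:=\frac{2\pi}{t\beta},\qquad\omega:=\beta+\frac1t,\qquad X:=p(n)\,\omega^{5-2k}\phi(\tau)\,t\sin\varphi,$$
and note that $t\sin\varphi\ge2$.

\begin{proposition}\label{prop:central}
Let $n,t\to\infty$ with $r\beta$ bounded. If $k=2$, assume that $t$ is odd and $r\ne1$. Then eventually $\Delta_k(r,t;n)-\Pi\asymp X$.
\end{proposition}
\begin{proof}
Fix a small $\eta=\eta(k)>0$. Suppose that $\theta=2\pi b/d+\epsilon$ with $(b,d)=1$, $d\le k$ and $|\epsilon|\le\eta$. Then for some $c=c(k)>0$,
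\begin{equation}\label{local}
F_{k,n}(e^{i\theta})\ll p(n)(\beta+|\epsilon|)^{2-2\lfloor k/d\rfloor}\phi(d\epsilon/\beta)+p(n)e^{-c/\beta}.
\end{equation}
To see this, separate the residues in \eqref{dd} at the nodes with $d\mid j$, which are close to $2$, from those at the other nodes, which stay away from $2$. Each group gives a divided difference of $R_n$ times a function with bounded derivatives. Apply Corollary \ref{cor:asy} (1) with the mean value theorem, except for the first group when $|\epsilon|>\beta$, where we use the explicit sum as in \eqref{dd}. For $d=1$ the last term of \eqref{local} is not needed. For $\theta$ outside all these intervals, only the last term is needed.

Write $\Delta_k(r,t;n)-\Pi=\Sigma_0+\Sigma_1$, where $\Sigma_0$ contains the terms of \eqref{fourier} with $2\pi\|a/t\|\le\eta$. Passing to a subsequence, we may assume that $\tau\to\tau_0\in[0,\infty]$, $\varphi\to\varphi_0$ and $\xi:=\varphi/\tau=(r+\frac12)\beta\to\xi_0$. By Corollary \ref{cor:asy} (2), $F_{k,n}(e^{i\beta s})\sim p(n)\beta^{2-2k}\Phi(s)$ locally uniformly in $s$. We use dominated convergence, based on \eqref{local} and $|\sin a\varphi|\le a\sin\varphi$, to obtain
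$$\Sigma_0\sim p(n)\cdot\begin{cases}
\dfrac{\beta^{4-2k}\xi}\pi\displaystyle\int_0^\infty s\Phi(s)\frac{\sin s\xi_0}{\xi_0}\,ds&\text{if }\tau_0=0,\\[10pt]
\dfrac{4\pi\beta^{2-2k}\sin\varphi}{t^2}\displaystyle\sum_{a\ge1}a\Phi(a\tau_0)\frac{\sin a\varphi_0}{\sin\varphi_0}&\text{if }0<\tau_0<\infty,\\[12pt]
\dfrac{4\pi\phi(\tau)\sin\varphi}{t^2\prod_{j=2}^k(c_1-c_j)}&\text{if }\tau_0=\infty.
\end{cases}$$
In the last case the terms $a\equiv\pm1$ dominate, and they are evaluated by \eqref{dd} and Proposition \ref{prop:asy}. By Lemma \ref{lem:limit}, $\Sigma_0\asymp X$ in every case.

In $\Sigma_1$ we have $d\ge2$, and for each $b/d$ the numbers $d\epsilon/\beta$ are distinct nonzero multiples of $\tau$. Also $t^{-1}\sum_{m\ge1}\phi(m\tau)\ll\omega\phi(\tau)$ and $\tau=o(1/\beta)$. Hence \eqref{local} gives
$$\Sigma_1\ll X\,\frac{\omega^{2k-2-2\lfloor k/2\rfloor}}{t\sin\varphi}+o(X),$$
where the first term is absent if $k=1$. This finishes the proof unless $k=2$ and, along a subsequence, $t-2r$ or $r$ is constant.

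In these cases write $a=(t-m)/2$, so that $\sin a\varphi=(-1)^r\cos(m\varphi/2)$. The cosine is $O(|m|/t)$ if $t-2r$ is constant, and $1+O(|m|/t)$ if $r$ is constant. The $O$-terms contribute $O(p(n)\omega^2\phi(\tau))=o(X)$, which settles the first case. For constant $r$ we get
$$\Sigma_0\sim(2r+1)Y,\qquad\Sigma_1=(-1)^rY'+o(Y),$$
with $Y\asymp X$ and $Y'$ independent of $r$. These formulas also hold for $r=1$, where $\Sigma_0+\Sigma_1=0$ by Theorem \ref{thm:BK}. Hence $Y'\sim3Y$, and for $r\neq1$ we obtain $\Delta_2(r,t;n)\sim(2r+1+3(-1)^r)Y\asymp X$.
\end{proof}

We turn to large $r$. Let $j\in\{1,2\}$, with $j=2$ if $k\le2$, and define
$$\sum_{s\ge0}\kappa_j(s)x^s:=\frac{(1-x^j)(1-x^k)^2}{(x^2;x)_{2k-2}\,(x^k;x^k)_\infty}.$$

\begin{proposition}\label{prop:tail}
We have $\kappa_j(s)\to\infty$ as $s\to\infty$. There is $c=c(k)>0$ such that, for large $n$, $r\ge\sqrt n$ and $s=k(n-k)-r\ge0$,
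$$\Delta_k(r;n)-\Delta_k(r+j;n)=\kappa_j(s)+O\big(e^{-c\beta r}(1+|\kappa_j(s)|)\big).$$
\end{proposition}
\begin{proof}
Let $\sum_m p_l(m)q^m=(1-q)^l/(q)_\infty$ and $P_l(m)=(m+1)^{-1-l/2}e^{\pi\sqrt{2m/3}}$. By the Hardy--Ramanujan--Rademacher formula, $p_l(m)/P_l(m)$ has a positive limit. As $P_l(m)e^{-\pi\sqrt{m/6}}$ is eventually increasing,
\begin{equation}\label{decay}
P_l(m-m')\ll e^{-\beta m'/2}P_l(m)\qquad(0\le m'\le m\le n).
\end{equation}
By \eqref{Ngf}, $\Delta_1(M;n)$ is the coefficient of $q^n$ in $(q)_\infty^{-1}\sum_{i\ge1}(-1)^{i-1}q^{i(3i-1)/2+iM}(1-q^i)^2$. Put $m=n-1-M$. By \eqref{decay} the $i$-th term contributes $O(i^2e^{-\beta(i-1)M/2}P_2(m))$. So for $M\ge\sqrt n/k$,
\begin{equation}\label{d1}
\Delta_1(M;n)=p_2(m)+O\big(e^{-\beta M/2}P_2(m)\big).
\end{equation}
With an extra factor $1-q^{2i}$ and with $P_3$ in place of $P_2$, the same argument proves the proposition for $k=1$, where $\kappa_2(s)=p_3(s)+p_3(s-1)$.

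Let $k\ge2$ and $\sum_l Q(l)x^l=(1-x^j)/(x^2;x)_{2k-2}$. For $k\ge3$ the pole at $x=1$ has order $2k-3$ and all others have smaller order, so $Q(l)\asymp l^{2k-4}$ for large $l$. For $k=2$ the series is $1/(1-x^3)$. Since $P_2(m+1)/P_2(m)\to1$, in both cases we have, for large $s$,
$$\kappa_j(s)=\sum_mp_2(m)Q(s-km)\asymp Z(s):=\sum_{0\le m\le s/k}P_2(m)(s-km+1)^{2k-4}.$$
Hence $\kappa_j(s)\to\infty$ and $Z(s)\ll1+|\kappa_j(s)|$.

By \eqref{H}, $(x;x)_{2k-1}H_{k,M}$ equals $x^{-k(M-k+1)}$ plus a sum of terms $\pm x^{-iM-a}$. Here $i<k$, and the signs and the finite list of pairs $(i,a)$ do not depend on $M$. We take the coefficient of $x^{-r}$ in $(1-x)(1-x^j)F_{k,n}$ and use \eqref{FH}:
$$\Delta_k(r;n)-\Delta_k(r+j;n)=\sum_M\Delta_1(M;n)\Big(Q(s-km)+\sum_{(i,a)}\pm Q(iM+a-r)\Big).$$
Only $M\ge r/k$ contribute. By \eqref{d1} the first part is $\kappa_j(s)+O(e^{-\beta r/(2k)}Z(s))$. In the second part put $m'=\lfloor r/(2k^2)\rfloor$. For large $r$ we have $iM+a-r\le s-k(m+m')$, and $P_2(m)\ll e^{-\beta m'/2}P_2(m+m')$ by \eqref{decay}. So the second part is $O(e^{-\beta m'/2}Z(s))$.
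\end{proof}

Choose $C$ so that the error in Proposition \ref{prop:tail} is at most $(1+|\kappa_j(s)|)/10$ for $r\ge C\sqrt n$. The left-hand side is an integer. It therefore equals $\kappa_j(s)$ if $|\kappa_j(s)|\le8$, and otherwise lies between $\kappa_j(s)/2$ and $2\kappa_j(s)$. It vanishes for $s<0$. If $j\mid t-1$, then \eqref{wrap} gives
\begin{equation}\label{telescope}
\Delta_k(r,t;n)=\sum_{\ell\ge0}\ \sum_{0\le i<(t-1-2r)/j}\big(\Delta_k(r+\ell t+ij;n)-\Delta_k(r+\ell t+ij+j;n)\big).
\end{equation}
The arguments $r+\ell t+ij$ are distinct, and the smallest is $r$. Since $\kappa_j(s)\to\infty$, the negative terms have bounded sum. So there is a constant $C_k$ such that, for large $n$,
\begin{equation}\label{tailpos}
\Delta_k(r,t;n)>0\quad\text{for }C\sqrt n\le r\le k(n-k)-C_k,\text{ if $t$ is odd or $k\ge3$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Consider a sequence of counterexamples with $n\to\infty$. By Proposition \ref{prop:fixed} we have $t\to\infty$, so eventually $(t,k!)=1$. By Proposition \ref{prop:central} we may assume that $r\ge C\sqrt n$. We use \eqref{telescope} with $j=2$.

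For $k\ge3$, the number $\kappa_2(s)$ counts the partitions of $s$ with parts in
$$\big(\{3,\dots,2k-1\}\setminus\{k\}\big)\cup\{2k,3k,\dots\}.$$
It is non-negative, and positive for $s\ge8$. So there is no counterexample.

For $k=2$ we have $\kappa_2(1)=0$ and $\kappa_2(2m)=\kappa_2(2m+3)=p_2(m)+p_2(m-3)+\cdots$. For $m=0,\dots,10$ these numbers are
$$1,-1,1,1,0,1,3,0,4,4,4.$$
Moreover $p_2(m)\ge0$ for $m\ge2$, as one sees by adding $1$ to the largest part of a partition without ones. Thus $\kappa_2(s)\ge4$ for $s\ge18$, and for such $s$ the sum \eqref{telescope} is at least $4-2$. For $s\le17$ it equals $\kappa_2(s)+\kappa_2(s-2)+\cdots$, with $(t-1)/2-r$ terms. This is negative only if there is a single term and $s\in\{2,5\}$. These are the two stated exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
We argue along sequences with $n\to\infty$ and $d$ fixed. Bounded $t$ are covered by Proposition \ref{prop:fixed}, so let $t\to\infty$. Put $f=\lfloor k/d\rfloor\le k-2$ and $V=p(n)\beta^{2-2f}/t$. The function $\Pi(r)$ has period $k!$ and mean zero. By \eqref{root} its largest Fourier coefficient has modulus $\asymp V$. So $\Pi\ll V$, and $-\Pi(r)\asymp V$ for some $r<k!$.

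If $\tau\le1$, then $X/V\gg n^{k-1-f}$. If $\tau\ge1$, then $\phi(\tau)\asymp\tau e^{-\pi\tau}$ and $\pi\tau=(k-1-f)(t^*/t)\log n$, whence
$$X/V\asymp(t\sin\varphi)\,\tau^{5-2k}\,n^{(k-1-f)(1-t^*/t)}.$$
For $t\le t^*$ and $r<k!$ this tends to $0$, so \eqref{chain} fails by Proposition \ref{prop:central}. For $t\ge(1+\varepsilon)t^*$ we have $\tau\ll\log n$, and so $X/V\to\infty$. Proposition \ref{prop:central} then covers $r\le C\sqrt n$, and \eqref{tailpos} covers the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abs}]
Take $k=1$ in Proposition \ref{prop:central} and \eqref{tailpos}, and use Corollary \ref{cor:asy} (3) for bounded $t$. This gives an absolute $n_0$ such that $\Delta_1(M,t;n)>0$ for all $M\le t/2-1$ whenever $n\ge n_0$, $t$ is odd and $11\le t\le n$. Now apply Proposition \ref{prop:transfer} with $f=0$.
\end{proof}

\section{The remaining small moduli}\label{sec:small}

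\begin{proposition}\label{prop:small}
If $(k,t)$ is small, then \eqref{chain} fails for infinitely many $n$.
\end{proposition}
\begin{proof}
By \cite[Theorem 7.2]{BK2}, $\Delta_2(0,5;5n+3)$ and $\Delta_2(2,7;7n+4)$ are negative for large $n$. Proposition \ref{prop:transfer} gives $\Delta_3(0,7;n)=\Delta_1(2,7;n)=\Delta_2(2,7;n)$. This settles $(2,5)$, $(2,7)$ and $(3,7)$.

For $t\in\{3,5,7\}$ let $B_t(n):=R_n[c_1,\dots,c_{t-1}]$. At $x=\zeta^a\ne1$, the value $F_{t-1-l,n}(x)$ is the divided difference of $R_n(v)\prod_{j\le l}(v-u_j)$ at $c_1,\dots,c_{t-1}$. Taking $l=0,1,2$ and using $u_1u_2=u_1+u_3$, we find
$$\Delta_{t-1}(0,t;n)=B_t(n),\qquad\Delta_{t-2}(1,t;n)=-B_t(n)\quad(t=5,7),\qquad\Delta_4(1,7;n)=B_7(n).$$
For the remaining prime cases it therefore suffices to show that $B_t(n)$ takes both signs infinitely often. Otherwise $\mathcal B_t(q):=\sum_n B_t(n)q^n$ satisfies
\begin{equation}\label{abel}
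|\mathcal B_t(\zeta^ae^{-z})|\le|\mathcal B_t(e^{-z})|+O(1)\qquad(z\to0^+).
\end{equation}
Taking divided differences in \eqref{Rgf} gives
$$\mathcal B_t(q)=\frac1{(q)_\infty}\sum_{j\ne0}(-1)^{j-1}q^{j(3j-1)/2}\frac{(q^j+q^{-j}-2)^2}{q^{tj}+q^{-tj}-2}.$$
Put $A(y):=2|\cos y|\sin^4y$ and $\Lambda(z):=16t^{-2}(2\pi)^{-1/2}z^{-3/2}e^{\pi^2/(6t^2z)}$, and choose $a$ to maximize $A(\pi a/t)$.

At $q=\zeta^ae^{-z}$ we have $|(q)_\infty|^{-1}\sim\sqrt{tz/2\pi}\,e^{\pi^2/(6t^2z)}$. Pair the terms $\pm j$. By dominated convergence, $z^2$ times the sum tends to $16t^{-2}\sum_{j\ge1}\epsilon_jA(\pi aj/t)/j^2$ with $|\epsilon_j|=1$. Since $1-\sum_{j\ge2}j^{-2}>0.35$, for small $z$ we get
\begin{equation}\label{lower}
|\mathcal B_t(\zeta^ae^{-z})|\ge0.35\sqrt t\,A(\pi a/t)\,\Lambda(z).
\end{equation}
At $q=e^{-z}$ we apply \eqref{sum} with $c=1$, $\sigma=\pi/3$ and
$$G(v)=-\cosh(v/2)\,\frac{(2\cosh v-2)^2}{2\cosh tv-2}.$$
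For $t=3,5$ there are no poles between the lines, so $\mathcal B_t(e^{-z})=O(1)$. For $t=7$ the double poles at $\pm2\pi i/7$ give $|\mathcal B_7(e^{-z})|/\Lambda(z)\to\frac{2\pi^2}7A(\pi/7)<0.19$, whereas $0.35\sqrt7A(2\pi/7)>0.43$. In each case \eqref{lower} contradicts \eqref{abel}.

Finally, suppose that \eqref{chain} eventually holds for $(2,9)$. Lemma \ref{lem:perron} gives $|B_3(n)|\le9F_{2,n}(e^{2\pi i/9})$ for large $n$. By \eqref{dd}, \eqref{near} and \eqref{far}, it follows that $\sum_n|B_3(n)|e^{-nz}\ll z^{-1/2}e^{\pi^2/(54z)}$. This contradicts \eqref{lower} for $t=3$.
\end{proof}

\end{document}
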